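\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}\def\P{\mathbb{P}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\cyc}{cyc}
\newcommand{\ov}{\overline}\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}

\title[Torsion cycles in the kernel of the cycle class map]{Direct proofs of the non-injectivity of the integral $\ell$-adic cycle class map}
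\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C25, Secondary: 14F20, 14F42}

\begin{document}

\begin{abstract}
Scavia and Suzuki found three families of smooth projective varieties over finitely generated fields on which Jannsen's integral cycle class map kills a non-zero torsion cycle. We give short direct proofs of their three theorems, in their most general form. The cycles are detected by a Steenrod operation, by a line bundle in characteristic $2$, and by an intersection number with a plane. Cobordism, unramified cohomology, the Bloch--Kato conjecture and Rost motives are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$, and let $\ell$ be a prime different from the characteristic. Jannsen \cite{J88} constructed a cycle class map
\[\cl\colon CH^i(X)\otimes_{\Z}\Z_\ell\to H^{2i}(X,\Z_\ell(i))\]
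with values in continuous \'etale cohomology. For finitely generated $k$, he showed that it is injective when $i=1$, and asked in \cite{J94} whether it is always injective after tensoring with $\Q$. Schreieder drew attention to the integral form of this problem.

\begin{q}\label{question}
If $k$ is finitely generated, must $\cl$ itself be injective?
\end{q}

Scavia and Suzuki answered Question \ref{question} in the negative with the following three theorems \cite[Theorems 1.3, 1.4, 1.5]{SS}.

\begin{thm}[Theorem \ref{A2}]\label{A}
Over some finite field, and also over some number field, there is a quotient $X$ of a $15$-dimensional smooth complete intersection by a freely acting finite $2$-group for which $\cl\colon CH^3(X)[2]\to H^6(X,\Z_2(3))$ has non-zero kernel.
\end{thm}

\begin{thm}[Theorem \ref{B2}]\label{B}
Over some number field, there is a product $X$ of a Kummer threefold and an elliptic curve for which $\cl\colon CH^3(X)[2]\to H^6(X,\Z_2(3))$ has non-zero kernel.
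\end{thm}

\begin{thm}[Theorem \ref{C2}]\label{C}
For every totally imaginary number field $k$, there is a smooth quadric threefold $X$ over $k(t)$ for which $\cl\colon CH^2(X)[2]\to H^4(X,\Z_2(2))$ has non-zero kernel.
\end{thm}

The aim of this note is to give simpler proofs of these results. We prove the stronger forms \cite[Theorems 2.3, 4.3, 6.3]{SS}, which allow more general ground fields and, in the last case, odd primes $\ell$. No result of \cite{SS} is used.

\medskip

In each example the main difficulty is to show that a torsion cycle is non-zero. For Theorem \ref{A}, the proof in \cite{SS} quotes Totaro's computations in complex cobordism \cite{Tot} and Quick's in \'etale cobordism \cite{Qui}. For Theorem \ref{B}, it builds on Diaz \cite{Diaz} and combines a theorem of Bloch--Esnault \cite{BE}, the Bloch--Kato conjecture, a decomposition of the diagonal, and results of Voisin, Ma and Suzuki on codimension $3$ cycles. It then needs a comparison of $\cl$ with Bloch's map, and the theory of weights. For Theorem \ref{C}, it quotes the Chow groups of quadrics and of Rost motives from Karpenko \cite{Kar} and Karpenko--Merkurjev \cite{KM}. Further counterexamples have since been given by Alexandrou--Schreieder \cite{AS} and Colliot-Th\'el\`ene--Scavia \cite{CTS}, and Kahn \cite{Kahn} has revisited the examples by means of \'etale motivic cohomology.

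Here is what replaces these ingredients.

For Theorem \ref{A} we keep Totaro's cycle $z\cdot c_1(L)$. If it were zero, then $z$ would be the residue of a motivic class of bidegree $(5,3)$ on the complement of the zero section of $L$. The operation $\Sq^7\Sq^3$ kills every such class, and a computation with polynomials in three variables shows that it cannot kill this one. The group, the cycle and the role of $\Sq^3$ of the Euler class are due to Totaro \cite[\S 5]{Tot}. Steenrod operations as obstructions go back to Atiyah--Hirzebruch \cite{AH}, and were used in motivic form by Pirutka--Yagita \cite{PY}.

For Theorem \ref{B} the cycle is explicit: it is a sum of eight lines on the Kummer threefold, times a $2$-torsion divisor class on the elliptic curve. Modulo $2$, the sum of the lines is homologous to the boundary of a real $3$-manifold. On the other hand, the reduction of the threefold to characteristic $2$ carries a line bundle of degree $1$ on this sum. The use of ordinary reduction comes from \cite{BE,Diaz,SS}, and products with torsion divisor classes from \cite{Tot,Sch,SV}. Specializing double covers to characteristic $2$ is an idea of Koll\'ar \cite{Kol}; for Kummer surfaces, see \cite{LS}.

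For Theorem \ref{C} and its analogue for odd $\ell$, we use the equation $\Nrd(x)=t$ of Merkurjev--Suslin \cite{MS}. We construct a cycle which dies on the product with a Severi--Brauer variety, and we detect it by spreading out over the $t$-line and intersecting with a plane in the fibre $t=0$. As in \cite{Kar}, the cycle is produced by way of $K_0$.

Sections \ref{secA}, \ref{secB} and \ref{secC} treat the three theorems in turn. They are independent, except that Lemma \ref{product} is used twice.

\subsection*{Notation}
We write $\ov{k}$ for an algebraic closure of $k$, and $M[n]$ for the $n$-torsion of $M$. Cohomology of schemes is \'etale, and continuous when the coefficients are $\Z_\ell(j)$. The map $\cl$ respects products and pull-backs, and reduces to the usual cycle map with finite coefficients \cite{J88}. Over an algebraically closed field we fix roots of unity and omit Tate twists. Motivic cohomology is written $H^{p,q}$.

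\section{Proof of Theorem \ref{A}}\label{secA}

In the first two examples, the cycle class vanishes for the following reason.

\begin{lem}\label{product}
Let $X$ be a smooth variety over a field $k_0$ of characteristic not $2$, let $z\in CH^2(X)$, and let $\eta\in\Pic(X)[2]$. If the class of $z$ in $H^4(X_{\ov{k}_0},\Z/2)$ is zero, then $\cl(z\cdot\eta)=0$ in $H^6(X_k,\Z_2(3))$ for some finite extension $k/k_0$.
\end{lem}

\begin{proof}
The group $H^4(X_{\ov{k}_0},\Z/2)$ is the direct limit of the groups $H^4(X_k,\Z/2)$, so the class of $z$ vanishes in one of them. Then $\cl(z)=2u$ for some $u\in H^4(X_k,\Z_2(2))$, and $\cl(z\cdot\eta)=u\cup\cl(2\eta)=0$.
\end{proof}

Let $V\simeq(\Z/2)^3$ be the group of diagonal matrices in $\on{SO}_4(\Z)$. Let $H\subset\on{SO}_4(\Z)$ be the group of order $32$ generated by $V$ and the permutation matrices of $(12)(34)$ and $(13)(24)$. Over $\Z[1/2]$ it has the standard representation $W$ and the rank $3$ representation $W^+\subset\Lambda^2W$ of self-dual forms. If $e\in H^4(H,\Z)$ is the Euler class of $W_\R$, then
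\begin{equation}\label{euler}
c_2(W_\C)-c_2(W^+_\C)=\pm2e.
\end{equation}
Indeed, $H^4(B\on{SO}_4,\Z)$ is torsion-free, so this may be checked on a maximal torus, where it reads $-x^2-y^2+(x+y)^2=2xy$. A bar over a cohomology class denotes its reduction modulo $2$.

\begin{lem}\label{group}
If $u\in H^4(H,\Z/4)$ satisfies $2u=2e$, then $(\Sq^3\bar u)^2\neq0$.
\end{lem}

\begin{proof}
Multiplication by $2$ factors as $\Z/4\to\Z/2\to\Z/4$. Hence $\bar u=\bar e+\Sq^1f$ for some $f\in H^3(H,\Z/2)$. Write $H^*(V,\Z/2)=\F_2[a,b,c]$, where the four diagonal characters are $c$, $c+a$, $c+b$, $c+a+b$. Conjugation by $H$ fixes $a$ and $b$ and permutes these characters transitively. The cubic form $f|_V$ is invariant, so as a polynomial in $c$ it takes the same value at the four points $0,a,b,a+b$. Therefore $f|_V\in\F_2[a,b]$.

Now $\Sq^1$ sends $a^3,a^2b,ab^2,b^3$ to squares, and $\Sq^3$ kills squares. The class $\bar e|_V$ is the product of the four characters, and their third elementary symmetric function is $ab(a+b)$. By the Cartan formula,
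\[\Sq^3\bar u|_V=\Sq^3\bar e|_V=ab(a+b)\cdot c(c+a)(c+b)(c+a+b).\]
The square of this polynomial is not zero.
\end{proof}

We need two standard facts about smooth varieties over an algebraically closed field of characteristic not $2$.

\begin{itemize}
\item[(M1)] Let $L$ be a line bundle on $Z$, and let $T$ be the complement of its zero section. The localization sequence
\[H^{5,3}(T,\Z)\xrightarrow{\partial}CH^2(Z)\xrightarrow{\cdot c_1(L)}CH^3(Z)\]
is exact, and the cycle maps to \'etale cohomology carry $\partial$ to the residue map, up to sign; see \cite{MVW,GL}.
\item[(M2)] Voevodsky's operation $\Sq^{2i+1}$ on $H^{*,*}(-,\Z/2)$ has bidegree $(2i+1,i)$ \cite{Voe}, and the cycle map carries it to the \'etale Steenrod square; see \cite{BJ} or \cite[\S 3]{HKO}.
\end{itemize}

Since $H^{p,q}=0$ for $p>2q$ \cite[Theorem 19.3]{MVW}, we have $H^{15,7}=0$. So (M2) gives, for every smooth variety $T$,
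\begin{equation}\label{steenrod}
\Sq^7\Sq^3\text{ vanishes on the image of }H^{5,3}(T,\Z)\to H^5(T,\Z/2).
\end{equation}

Theorem \ref{A} is the case $k_0=\F_p$ or $\Q$ of the next statement.

\begin{thm}\label{A2}
Let $G\coloneqq H\times\{\pm1\}$. Over any field $k_0$ of characteristic not $2$, there is a smooth complete intersection $Y$ of dimension $15$ with a free $G$-action such that, for $X\coloneqq Y/G$ and some finite extension $k/k_0$, the map $\cl\colon CH^3(X_k)[2]\to H^6(X_k,\Z_2(3))$ has non-zero kernel.
\end{thm}

\begin{proof}
We use the Godeaux--Serre construction \cite[Proposition 15]{Ser58}. Let $G$ act on $\P^{63}$ by the regular representation. The points with non-trivial stabilizer form a closed set of dimension $\leq31$. By Bertini's theorem (by \cite[Theorem 1.2]{Poo} if $k_0$ is finite), some intersection $X$ of $48$ hypersurface sections of $\P^{63}/G$ is smooth of dimension $15$ and misses the image of this set. Let $Y\subset\P^{63}$ be its preimage.

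The representations $W$ and $W^+$ define vector bundles on $X$, and the character $G\to\{\pm1\}$ defines a line bundle $L$ with $2c_1(L)=0$. Set
\[z\coloneqq c_2(W)-c_2(W^+),\qquad\alpha\coloneqq z\cdot c_1(L)\in CH^3(X)[2].\]
By Lemma \ref{product}, it suffices to show that over $\ov{k}_0$ the class of $z$ modulo $2$ is zero and $\alpha$ is not. From now on we work over $\ov{k}_0$.

The $H$-torsor $Y/\{\pm1\}\to X$ gives a map $H^*(H,\Z/4)\to H^*(X,\Z/4)$, and
\begin{equation}\label{clz}
\cl(z)=2e\quad\text{in }H^4(X,\Z/4).
\end{equation}
Over $\C$ this is \eqref{euler}. The general case follows because the Chern classes of $W$ and $W^+$ in $H^*(H,\Z/4)$ do not depend on the field. Indeed, they are defined over every strictly henselian local $\Z[1/2]$-algebra and commute with base change \cite{Gro}, and one such algebra maps to both $\ov{k}_0$ and $\C$. In particular the class of $z$ modulo $2$ is zero.

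Let $\hat Y\subset\A^{64}-\{0\}$ be the punctured cone over $Y$. By weak Lefschetz and the Gysin sequence, $H^i(\hat Y,\Lambda)=0$ for $0<i<15$, where $\Lambda$ is $\Z/2$ or $\Z/4$. Set
\[Z\coloneqq\hat Y/G,\qquad T'\coloneqq(\hat Y\times\Gm)/\{\pm1\},\qquad T\coloneqq T'/H,\]
where $G$ acts on the coordinate $\lambda$ of $\Gm$ through $\{\pm1\}$. Thus $T$ is the complement of the zero section in the pull-back of $L$ to $Z$. Let $s\in H^1(T,\Lambda)$ be the Kummer class of the unit $\lambda^2$. Its residue along $Z$ is $2$.

The map $\lambda^2\colon T'\to\Gm$ is an \'etale locally trivial bundle with fibre $\hat Y$. So in degrees $\leq14$ the cohomology of $T'$ is $\Lambda\oplus\Lambda s$. As $s$ is defined on $T$, no differential leaves the two bottom rows of the Hochschild--Serre spectral sequence of $T'\to T$. It follows that
\begin{equation}\label{cohT}
H^{i-1}(H,\Lambda)\oplus H^i(H,\Lambda)\to H^i(T,\Lambda),\qquad(u,v)\mapsto us+v,
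\end{equation}
is bijective for $i\leq14$ and injective for $i=15$.

Suppose that $\alpha=0$. By (M1), the pull-back of $z$ to $Z$ is $\partial w$ for some $w\in H^{5,3}(T,\Z)$. Write the class of $w$ in $H^5(T,\Z/4)$ as $us+v$. Taking residues and using \eqref{clz}, we get $2u=2e$ in $H^4(Z,\Z/4)$. After pulling back to $T$, \eqref{cohT} shows that $2u=2e$ in $H^4(H,\Z/4)$. Since $s$ comes from $\Gm$, we have $\Sq^i\bar s=0$ for $i>0$. Since $\Sq^3\bar u$ has degree $7$, we obtain
\[\Sq^7\Sq^3(\bar u\bar s+\bar v)=(\Sq^3\bar u)^2\,\bar s+\Sq^7\Sq^3\bar v\in H^{15}(T,\Z/2).\]
This class is non-zero by Lemma \ref{group} and \eqref{cohT}, which contradicts \eqref{steenrod}.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{secB}

Fix a place of $\ov{\Q}\subset\C$ above $2$. Let $B$ be an abelian threefold and $E$ an elliptic curve over a number field, both with good ordinary reduction at this place. Let $K\subset\ov{\Q}$ be any number field over which $B$, $E$ and their $2$-torsion points are defined. Let $R\subset K$ be the valuation ring of the place, and $\kappa$ its residue field.

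Write $\iota$ for the involution $-1$ of $B$. The Kummer threefold of $B$ is $Y\coloneqq(\on{Bl}_{B[2]}B)/\iota$. It contains an exceptional plane $P_p$ for each $p\in B[2]$, and we choose a line $C_p\subset P_p$.

As the reductions are ordinary, the kernel of reduction on $B[2](K)\simeq(\Z/2)^6$ has order $8$, and some $\tau\in E[2](K)$ has non-zero reduction. Choose a subgroup $S\subset B[2](K)$ of order $8$ complementary to that kernel, and set
\[z\coloneqq\sum_{p\in S}[C_p]\in CH^2(Y),\qquad\alpha\coloneqq z\times([\tau]-[0])\in CH^3(Y\times E)[2].\]

\begin{lem}\label{bound}
The class of $z$ in $H^4(Y_{\ov{\Q}},\Z/2)\simeq H_2(Y(\C),\Z/2)$ is zero.
\end{lem}

\begin{proof}
Write $B(\C)=\C^3/\Gamma$, and choose $v_1,v_2,v_3\in\Gamma$ such that the points $v_i/2$ generate $S$. Since $2\Gamma$ spans $\C^3$, we can modify the $v_i$ by elements of $2\Gamma$ so that they form a $\C$-basis. The image of their real span is a compact real $3$-torus $T\subset B(\C)$. The group $T\cap B[2]=T[2]$ has order $8$ and contains $S$, so it equals $S$.

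Let $N$ be the closure in $Y(\C)$ of the $3$-manifold $(T-S)/\iota$. Near $p\in S$, the pair $(B(\C),T)$ is $(\C^3,\R^3)$ with coordinates $x_1,x_2,x_3$, and $\iota$ acts by $-1$. The plane $P_p$ is covered by three charts of $Y$, with coordinates $(x_1^2,x_2/x_1,x_3/x_1)$ up to permuting the indices. In each chart $N$ is given by $\R_{\geq0}\times\R^2$. Thus $N$ is a compact $3$-manifold whose boundary consists of one real projective plane $\P^2(\R)\subset P_p(\C)$ for each $p\in S$.

A non-real line meets $\P^2(\R)$ transversally in one point. So $\P^2(\R)$ represents the non-zero element $[C_p]$ of $H_2(P_p(\C),\Z/2)$, and the class of $z$ is $[\partial N]=0$.
\end{proof}

Let $\mc B$ be the abelian scheme over $R$ extending $B$. Let $\mc Z$ be its blow-up along the subscheme $\mc B[2]$, and set $\mc Y\coloneqq\mc Z/\iota$. This is a flat projective $R$-scheme with generic fibre $Y$. Let $\mc C_p\subset\mc Y$ be the closure of $C_p$.

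\begin{lem}\label{bundle}
There is a line bundle $M$ on $\mc Y_\kappa$ which has degree $1$ on $(\mc C_0)_\kappa$ and degree $0$ on $(\mc C_p)_\kappa$ for all $p\in S-\{0\}$.
\end{lem}

\begin{proof}
Let $o\in\mc B$ be the origin of the special fibre, and let $t_1,t_2,t_3$ be \'etale coordinates for $\mc B/R$ at $o$. Set
\[d_i\coloneqq t_i-\iota^*t_i,\qquad a_i\coloneqq t_i+\iota^*t_i.\]
The $a_i$ are $\iota$-invariant, and $a_i\equiv d_i\pmod 2$.

Near $(o,o)$, the diagonal of $\mc B\times_R\mc B$ is cut out by the functions $t_i\otimes1-1\otimes t_i$. Its preimage under $(\on{id},\iota)$ is $\mc B[2]$. So the $d_i$ generate the ideal of $\mc B[2]$ on an $\iota$-stable open neighbourhood $\mc U$ of $o$. We shrink $\mc U$ so that it contains no other $2$-torsion point of the special fibre. Let $\Phi\subset\mc V\subset\mc Y$ be the preimages of $o$ and of $\mc U/\iota$ under $\mc Y\to\mc B/\iota$.

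The morphism $[d_1:d_2:d_3]$ from the blow-up of $\mc U$ to $\P^2_R$ is $\iota$-invariant, so it descends to $\varphi\colon\mc V\to\P^2_R$. On the generic fibre the $d_i$ are local parameters at $0$, so $\varphi$ maps $P_0$ isomorphically onto $\P^2_K$. Hence $\varphi^*\mc O(1)$ has degree $1$ on $C_0$. Since $\mc C_0$ lies in $\mc V$ and is flat and proper over $R$, the degree on $(\mc C_0)_\kappa$ is also $1$.

Let $x_1,x_2,x_3$ be the coordinate sections of $\varphi^*\mc O(1)$. On the blow-up of $\mc U$ we have $d_ix_j=d_jx_i$, hence $a_ix_j-a_jx_i=2g_{ij}$ for some section $g_{ij}$. The section $g_{ij}$ is invariant because $2g_{ij}$ is, so it descends to $\mc V$. Therefore
\[a_ix_j=a_jx_i\quad\text{on }\mc V_\kappa.\]
The $a_i$ have no common zero on $\mc V_\kappa-\Phi$, because $a_i\equiv d_i\pmod2$. So the sections $x_i/a_i$ glue to a trivialization of $\varphi^*\mc O(1)$ on $\mc V_\kappa-\Phi$. We use it to glue $\varphi^*\mc O(1)|_{\mc V_\kappa}$ to the trivial bundle on $\mc Y_\kappa-\Phi$, and call the result $M$.

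A point $p\in S-\{0\}$ does not reduce to $o$. So $(\mc C_p)_\kappa$ misses $\Phi$, and $M$ is trivial on it.
\end{proof}

\begin{prop}\label{nonzeroB}
The class $\alpha$ is non-zero over every field extension of $K$.
\end{prop}

\begin{proof}
Let $E_\kappa$ be the reduction of $E$. The specialization map $\on{sp}$ of \cite[\S 20.3]{Ful} requires no smoothness of the model, so we have homomorphisms
\[CH_1(Y\times E)\xrightarrow{\on{sp}}CH_1(\mc Y_\kappa\times E_\kappa)\xrightarrow{c_1(M)}CH_0(\mc Y_\kappa\times E_\kappa)\xrightarrow{\pr_{2*}}CH_0(E_\kappa).\]
By Lemma \ref{bundle}, the composition sends $\alpha$ to $[\tau_\kappa]-[0]$. This is non-zero because $\tau_\kappa\neq0$.

The argument applies to every finite extension of $K$, so $\alpha_{\ov{\Q}}\neq0$. Finally, base change from an algebraically closed field is injective on Chow groups, since a rational equivalence can be spread out and specialized.
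\end{proof}

We can now prove Theorem \ref{B} in its general form.

\begin{thm}\label{B2}
Over any field $k_0$ of characteristic zero, there is a product $X$ of a Kummer threefold and an elliptic curve such that, for some finite extension $k/k_0$, the map $\cl\colon CH^3(X_k)[2]\to H^6(X_k,\Z_2(3))$ has non-zero kernel.
\end{thm}

\begin{proof}
As in \cite{SS}, let $E/\Q$ be the curve $y^2+xy=x^3+1$. It has discriminant $-433$ and ordinary reduction at $2$. Take $B=E^3$ and $X=Y\times E$, which is defined over $\Q$. By Lemmas \ref{bound} and \ref{product}, we have $\cl(\alpha)=0$ over some number field $K'\supset K$. Let $k$ be a compositum of $k_0$ and $K'$. Then $\cl(\alpha_k)=0$, and $\alpha_k\neq0$ by Proposition \ref{nonzeroB}.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{secC}

Let $k$ be a field of characteristic different from $\ell$, and of characteristic zero if $\ell$ is odd. Let $A$ be a central division algebra of degree $\ell$ over $k$. We identify $A_{\ov{k}}$ with a matrix algebra, and set $F\coloneqq k(t)$. Consider the hypersurface
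\begin{equation}\label{hyper}
\Nrd(x)=ty^\ell
\end{equation}
in $\P(A\oplus k)_F$. It is smooth except where $y=0$ and $x$ has rank $\leq\ell-2$. If $\ell=2$, it is a smooth quadric in $\P^4_F$, which we call $X$. If $\ell$ is odd, let $X$ be a projective resolution of it which is an isomorphism over the smooth locus. Let $U\subset X$ be the open set $y\neq0$.

Let $S$ be the Severi--Brauer variety of right ideals of $A$ of dimension $\ell(\ell-1)$. Geometrically it parametrizes the hyperplanes of $\ov{k}^\ell$. We use three standard properties: $S$ has a closed point of degree $\ell$; the group $\Pic(S)$ is generated by a form of $\mc O(\ell)$; and $A\otimes\mc O_S\simeq\mc End(\mc E)$ for a vector bundle $\mc E$ of rank $\ell$. Let $\pi\colon X\times_kS\to X$ be the projection.

We first construct the cycle. Set $\mc A\coloneqq A\otimes\mc O_X$. Left multiplication by $x$ and by $y$ gives two injective maps $\mc A(-1)\to\mc A$ of right $\mc A$-modules, both bijective on $U$. Let $M$ and $M'$ be their cokernels.

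The determinants of the two maps are $\Nrd(x)^\ell=t^\ell y^{\ell^2}$ and $y^{\ell^2}$. So $M$ and $M'$ have the same length at every point $\xi$ of codimension $1$. Their stalks at $\xi$ then have the same composition factors, because $A\otimes\mc O_{X,\xi}$ has only one simple module. By the localization sequence for the Grothendieck group of coherent right $\mc A$-modules supported on $X-U$, we can write in that group
\begin{equation}\label{MN}
[M]-[M']=[N]-[N'],
\end{equation}
where $N$ and $N'$ are supported in codimension $\geq2$ in $X$.

Let $\cyc(N)$ denote the codimension $2$ cycle of $N$ as an $\mc O_X$-module. Its coefficients are multiples of $\ell$, since the dimension of any module over a central simple algebra of degree $\ell$ is a multiple of $\ell$. We define
\[r\coloneqq\tfrac1\ell\bigl(\cyc(N)-\cyc(N')\bigr),\qquad\alpha\coloneqq[r]\in CH^2(X).\]

\begin{lem}\label{dies}
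We have $\pi^*\alpha=0$ and $\ell\alpha=0$.
\end{lem}

\begin{proof}
The functor $N\mapsto N^\flat\coloneqq\pi^*N\otimes_{\pi^*\mc A}\mc E$ is exact, and locally $\pi^*N\simeq(N^\flat)^{\oplus\ell}$. Thus $\pi^*r=\cyc(N^\flat)-\cyc(N'^\flat)$. The sheaves $M^\flat$ and $M'^\flat$ have resolutions with the same terms, so \eqref{MN} gives $[N^\flat]=[N'^\flat]$ in $K_0(X\times S)$.

A coherent sheaf $\mc F$ supported in codimension $\geq2$ on a smooth variety has $c_2(\mc F)=-[\cyc(\mc F)]$; see \cite[\S 15.3]{Ful}. Hence $\pi^*\alpha=0$. Restricting to a point of $S$ of degree $\ell$ and pushing forward to $X$ gives $\ell\alpha=0$.
\end{proof}

\begin{lem}\label{clzero}
If $\on{cd}_\ell(k)\leq2$, then $\cl(\alpha)=0$ in $H^4(X,\Z_\ell(2))$.
\end{lem}

\begin{proof}
The groups $H^3(k,\mu_{\ell^m})$ vanish, so the maps $H^2(k,\mu_{\ell^{m+1}})\to H^2(k,\mu_{\ell^m})$ are surjective. Hence $H^3(k,\Z_\ell(1))=0$, as in \cite[Proposition 2.3]{CTS}. By the Hochschild--Serre spectral sequence, the hyperplane class of $S_{\ov{k}}$ then lifts to a class $u\in H^2(S,\Z_\ell(1))$.

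The classes $1,u,\dots,u^{\ell-1}$ restrict to a basis of the cohomology of each geometric fibre of $\pi$. By Leray--Hirsch, $\pi^*$ is injective on $H^4(X,\Z_\ell(2))$. We conclude by Lemma \ref{dies}.
\end{proof}

\begin{prop}\label{nonzeroC}
The class $\alpha$ is non-zero.
\end{prop}

\begin{proof}
Regard $t$ as the coordinate of $\A^1_k$. Let $\mc X\subset\P(A\oplus k)\times\A^1$ be given by \eqref{hyper}, with the points where $y=0$ and $\on{rk}x\leq\ell-2$ removed. The chart $y=1$ is the affine space of $A$. The divisor $y=0$ is $D\times\A^1$, where $D\subset\P(A)$ is the smooth variety of elements of rank $\ell-1$. So $\mc X$ is smooth over $k$, and its generic fibre $\mc X_F$ is open in $X$. The restriction of $r$ to $\mc X_F$ is a divisor on $D_F$. Let $\tilde r$ be its closure in $D\times\A^1$.

Let $x(p,q)$ be the matrix with entries $p$ at $(i,i)$ and $q$ at $(i,i+1)$ for $1\leq i\leq\ell-1$, and $0$ elsewhere. For $(p,q)\neq(0,0)$ its image is the fixed hyperplane $\langle e_1,\dots,e_{\ell-1}\rangle$. So the points $[x(p,q):y]$ form a projective plane $\Sigma$ in the fibre $t=0$ of $\mc X_{\ov{k}}$. It meets $D\times\A^1$ transversally in a line $\Lambda$. Define
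\[\delta\colon CH^2(\mc X_{\ov{k}})\to\Z,\qquad\gamma\mapsto\deg(\gamma|_\Sigma),\]
and set $n\coloneqq\binom\ell2$. We make two claims:
\begin{itemize}
\item[(a)] $\delta(\tilde r)=-n$;
\item[(b)] $\delta(\gamma)\in\ell n\Z$ for every divisor $\gamma$ of a closed fibre of $\mc X\to\A^1_k$.
\end{itemize}
They imply the proposition. Indeed, if $\alpha=0$, then by localization $\tilde r$ is rationally equivalent on $\mc X$ to a sum of cycles as in (b), so that $\ell n$ divides $n$.

\smallskip
(a) The number $\delta(\tilde r)$ is the degree of the divisor $\tilde r$ on $\Lambda\times\{0\}$, which equals the degree of $r$ on $\Lambda_{\ov F}$. By d\'evissage, a coherent sheaf on $\mc X_{\ov F}$ supported on $D_{\ov F}$ has a class in $K_0(D_{\ov F})$. Applying $c_1$ to \eqref{MN} gives $\ell r=c_1(M)-c_1(M')$ in $\Pic(D_{\ov F})$.

On $\mc X_{\ov F}$ we have $M'=\mc O_D^{\oplus\ell^2}$ and $M=\mc C^{\oplus\ell}$, where $\mc C$ is the cokernel of $x\colon\mc O(-1)^{\oplus\ell}\to\mc O^{\oplus\ell}$. Locally along $D_{\ov F}$, the matrix $x$ is equivalent to $\on{diag}(1,\dots,1,y^\ell)$. So the $y$-adic filtration of $\mc C$ has graded pieces $Q,Q(-1),\dots,Q(1-\ell)$, where $Q$ is the line bundle $\on{Coker}(x|_D)$. The image of $x$ is constant along $\Lambda$, so $Q|_\Lambda$ is trivial. The degree of $r$ on $\Lambda_{\ov F}$ is therefore $-(1+\dots+(\ell-1))=-n$.

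\smallskip
(b) Only the fibre $\mc X_0$ over $t=0$ meets $\Sigma$. Outside the locus $\on{rk}x\leq\ell-2$, which has codimension $3$ in $\mc X_0$, the projection $[x:y]\mapsto[x]$ makes $\mc X_0$ a line bundle over $D$. So the divisor class group of $\mc X_0$ is $\Pic(D)$. The map $x\mapsto xA$ makes $D$ an open subset of a projective bundle over $S$. Thus $\Pic(D)$ is generated by $\mc O(1)$ and by the pull-back of the generator of $\Pic(S)$.

The first generator is represented by $D\times\{0\}$. It is rationally equivalent on $\mc X$ to $D\times\{1\}$, so $\delta$ vanishes on it.

Over $\ov{k}$ the second generator is $\ell[\Pi]$, where $\Pi\subset(\mc X_0)_{\ov k}$ is the closure of the locus where $x$ has rank $\ell-1$ and $e_\ell\in\on{Im}x$. In the chart $y=1$, it is the cone of matrices whose first $\ell-1$ rows are linearly dependent. This cone has degree $n$, as its projectivization represents $c_2(\mc O(1)^{\oplus\ell})$; see \cite[\S 14.4]{Ful}. The plane $\Sigma$ meets $\Pi$ only at the vertex $x=0$, so $\delta(\Pi)=n$ by B\'ezout's theorem. This proves (b).
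\end{proof}

Taking $\ell=2$ in the next statement gives Theorem \ref{C}.

\begin{thm}\label{C2}
Let $k$ be a global field of characteristic different from the prime $\ell$. Assume that $k$ has no real place if $\ell=2$, and that $k$ is a number field if $\ell$ is odd. Then there is a norm variety $X$ of dimension $\ell^2-1$ over $k(t)$, which is a smooth quadric when $\ell=2$, such that $\cl\colon CH^2(X)[\ell]\to H^4(X,\Z_\ell(2))$ has non-zero kernel.
\end{thm}

\begin{proof}
We have $\on{cd}_\ell(k)\leq2$ by \cite[II.4.2 and II.4.4]{Ser97}. By the Albert--Brauer--Hasse--Noether theorem, there is a cyclic division algebra $A$ of degree $\ell$ over $k$. Let $X$ and $\alpha$ be as above. By Lemmas \ref{dies} and \ref{clzero} and Proposition \ref{nonzeroC}, the class $\alpha$ has order $\ell$ and $\cl(\alpha)=0$.

It remains to identify $X$. The symbol $[A]\cup(t)\in H^3(k(t),\mu_\ell^{\otimes2})$ is non-zero, as its residue at $t=0$ is $\pm[A]$. The variety $U=\{\Nrd(x)=t\}$ has a point over a field extension exactly when the symbol vanishes there \cite[\S 12]{MS}. Its smooth compactification $X$ is thus a norm variety for this symbol.
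\end{proof}

\begin{rem}
When $\ell=2$, the hyperplane section $y=0$ of the quadric $X$ is the product of the conic $S_F$ with itself. The computation in (a) shows that $\alpha$ is the push-forward of a divisor class of bidegree $(1,-1)$ on this surface.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} T. Alexandrou and S. Schreieder, \emph{On Bloch's map for torsion cycles over non-closed fields}, Forum Math. Sigma 11 (2023).

\bibitem{AH} M. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962).

\bibitem{BE} S. Bloch and H. Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. 304 (1996).

\bibitem{BJ} P. Brosnan and R. Joshua, \emph{Comparison of motivic and simplicial operations in mod-$l$ motivic and \'etale cohomology}, Contemp. Math. 648 (2015).

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and F. Scavia, \emph{Sur l'injectivit\'e de l'application cycle de Jannsen}, arXiv:2212.05761.

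\bibitem{Diaz} H. A. Diaz, \emph{On the unramified cohomology of certain quotient varieties}, Math. Z. 296 (2020).

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GL} T. Geisser and M. Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. reine angew. Math. 530 (2001).

\bibitem{Gro} A. Grothendieck, \emph{Classes de Chern et repr\'esentations lin\'eaires des groupes discrets}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem{HKO} M. Hoyois, S. Kelly and P. A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).

\bibitem{J88} U. Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. 280 (1988).

\bibitem{J94} U. Jannsen, \emph{Motivic sheaves and filtrations on Chow groups}, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem{Kahn} B. Kahn, \emph{On the injectivity and non-injectivity of the $l$-adic cycle class maps}, arXiv:2307.13281.

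\bibitem{Kar} N. Karpenko, \emph{Algebro-geometric invariants of quadratic forms}, Leningrad Math. J. 2 (1991).

\bibitem{KM} N. Karpenko and A. Merkurjev, \emph{On standard norm varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{Kol} J. Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. 8 (1995).

\bibitem{LS} C. Lazda and A. Skorobogatov, \emph{Reduction of Kummer surfaces modulo $2$ in the non-supersingular case}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\bibitem{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Amer. Math. Soc., 2006.

\bibitem{MS} A. Merkurjev and A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).

\bibitem{PY} A. Pirutka and N. Yagita, \emph{Note on the counterexamples for the integral Tate conjecture over finite fields}, Doc. Math., Extra Vol. Merkurjev (2015).

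\bibitem{Poo} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. 160 (2004).

\bibitem{Qui} G. Quick, \emph{Torsion algebraic cycles and \'etale cobordism}, Adv. Math. 227 (2011).

\bibitem{SS} F. Scavia and F. Suzuki, \emph{Non-injectivity of the cycle class map in continuous $\ell$-adic cohomology}, Forum Math. Sigma 11 (2023); arXiv:2208.06713.

\bibitem{Sch} C. Schoen, \emph{On certain exterior product maps of Chow groups}, Math. Res. Lett. 7 (2000).

\bibitem{Ser58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958.

\bibitem{Ser97} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{SV} C. Soul\'e and C. Voisin, \emph{Torsion cohomology classes and algebraic cycles on complex projective manifolds}, Adv. Math. 198 (2005).

\bibitem{Tot} B. Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. 10 (1997).

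\bibitem{Voe} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003).

\end{thebibliography}

\end{document}
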